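\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\ind}{\mathbf 1}
\newcommand{\Pm}{\mathsf P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\vt}{\vartheta}
\newcommand{\e}{\epsilon}
\newcommand{\Qt}{\widetilde Q_n}
\newcommand{\Qh}{\widehat Q}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title{The Path of a Random Walk in Random Scenery\\ under a Large Deviation.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
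Let $X_n=\eta(S_0)+\dots+\eta(S_n)$, where $S$ is the simple random walk on $\Z^d$ and the scenery $\eta$ has a regular tail of order $\exp(-c_\alpha t^\alpha)$, with $1<\alpha<d/2$. We describe the walk conditioned on $\{X_n\ge ny\}$, and on larger deviations. Local times and scenery condense around one site, on a ground state of a lattice variational problem. For $d\ge4$, the condensate is formed in a short period, uniformly placed in $[0,n]$, and the rescaled path converges to Brownian motion. For $d=3$, the condensate holds the walk during the whole of $[0,n]$. The path then lives on the subdiffusive scale $n^{1/(\alpha+1)}$, and its rescaled occupation measure converges to $e^{-2|x|}\,dx/(2\pi|x|^2)$.
\end{abstract}

{\em Running head}: Conditioned Random Walk in Random Scenery.

\section{Introduction}

Let $(S_j)_{j\ge 0}$ be the simple random walk on $\Z^d$, $d\ge3$, started at $0$. Let $\{\eta(z),z\in\Z^d\}$ be centered i.i.d.\ variables, independent of the walk. The random walk in random scenery of Kesten and Spitzer \cite{KS} and Borodin \cite{Bo} is
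\[
X_n=\sum_{j=0}^n\eta(S_j)=\sum_z l_n(z)\eta(z),\qquad l_n(z)=\sum_{j=0}^n\ind\{S_j=z\}.
\]
It is typically of order $\sqrt n$. Suppose that $\log P_\eta(\eta(0)>t)\sim-c_\alpha t^\alpha$, and set
\[
a=\frac{\alpha}{\alpha+1},\qquad b=\frac1{\alpha+1}.
\]
The probability of $\{X_n\ge yn^\beta\}$, averaged over walk and scenery, has been studied in several regimes.
\begin{itemize}
\item For $\beta$ close to $1/2$ the estimates are Gaussian \cite{AC2,FMW}.
\item For $\alpha<1$ and $\beta=1$, a single site accounts for the logarithmic asymptotics \cite{GHK}.
\item For $\alpha>\max(1,d/2)$ and $1\le\beta<1+1/\alpha$, the rate is given by a variational problem on $\R^d$ \cite{GKS}.
\item For $1\le\alpha<d/2$, Asselah and Castell \cite{AC1} showed that the speed is $n^a$ when $\beta=1$. For $d\ge5$ and $\alpha>1$ they obtained the speed $n^{\beta a}$ for other values of $\beta$ \cite{AC2}. Asselah \cite{A} then proved, for $d\ge5$, that the rate exists and that boundedly many sites are responsible for it. Chen and M\"orters \cite{CM} found a variational formula for the related tail of mutual intersections.
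\end{itemize}
Each of these estimates rests on a scenario, and the underlying question is what the walk really does when $X_n$ is large. We answer it in the last regime. Throughout, we assume
\begin{equation}\label{range}
1<\alpha<\frac d2,\qquad 1\le\beta<1+\frac1\alpha,\qquad y>0,
\end{equation}
as well as the regularity of the upper tail stated in Section~\ref{model}. We write
\[
Q_n=\P_0\otimes P_\eta\,(\ \cdot\ |\ X_n\ge yn^\beta).
\]
Let $z_n$ be the most visited site, ties being resolved by order of first visit.

Let $\Pm$ be the transition matrix of the walk, and $\cE(f)=\br{f,(1-\Pm)f}$. A potential $V\ge0$ is {\it subcritical} if $\sum_z(1-e^{-V(z)})f(z)^2\le\cE(f)$ for all finitely supported $f$. Set
\[
\kappa=\inf\{\|V\|_\alpha:\ V\text{ is not subcritical}\},\qquad
t_*=\Big(\frac{\alpha c_\alpha y^\alpha}{\kappa}\Big)^{b},\qquad p=\frac{\alpha}{\alpha-1}.
\]
A {\it ground state} is a potential $V\ge 0$ such that $\|V\|_\alpha=\kappa$, $V(0)=\max V$, and $\lambda V$ is not subcritical for any $\lambda>1$. We will see that the set $\cM$ of ground states is nonempty and compact in $\ell^\alpha$, and that $V(z)^{\alpha-1}\asymp(1+|z|)^{4-2d}$ on $\cM$.

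\begin{theorem}\label{th1}
In $Q_n$-probability,
\[
\inf_{V\in\cM}\left\{\Big\|\frac{l_n(z_n+\cdot)}{n^{\beta a}}-t_*\Big(\frac V\kappa\Big)^{\alpha-1}\Big\|_p
+\max_{|z|\le n}\Big|\frac{\eta(z_n+z)}{n^{\beta b}}-\frac{y\,V(z)}{\kappa t_*}\Big|\right\}\longrightarrow0 .
\]
\end{theorem}

Our main results concern the path. Let $\sigma_n$ and $\sigma_n'$ be the times of the first and last visits to $z_n$.

\begin{theorem}\label{th2}
Let $d\ge4$. Under $Q_n$, the pair
\[
\Big(\frac{\sigma_n}n,\ \Big(\sqrt{d/n}\;S_{\lfloor nt\rfloor}\Big)_{0\le t\le1}\Big)
\]
converges in law to a uniform variable on $[0,1]$ and an independent standard Brownian motion. Moreover, $(\sigma_n'-\sigma_n)/n^{\beta a}$ is tight when $d\ge5$. When $d=4$, it is $n^{o(1)}$ in probability.
\end{theorem}

\begin{theorem}\label{th3}
Let $d=3$ and $L=n^{1-\beta a}$. There are constants $c,C>0$, and a function $\xi_n$ of the path, such that
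\[
Q_n\Big(cL\le\xi_n\le CL,\ \ \max_{j\le n}|S_j|\le CL\log n\Big)\longrightarrow1,
\]
and, weakly in $Q_n$-probability,
\[
\frac1{n+1}\sum_{j=0}^n\delta_{(S_j-z_n)/\xi_n}\longrightarrow \pi(dx):=\frac{e^{-2|x|}}{2\pi|x|^2}\,dx .
\]
\end{theorem}

Thus, in dimension three, the event $\{X_n\ge ny\}$ makes the walk subdiffusive, with exponent $1/(\alpha+1)\in(2/5,1/2)$, although the deviation itself is produced near one site. Here is the reason. The walk returns about $k=n^{\beta a}$ times to $z_n$. Left to itself, it would need a time of order $k$ to do so if $d\ge5$, of order $k\log k$ if $d=4$, and of order $k^2\gg n$ if $d=3$. In the last case the excursions must be cut off at distance $n/k$.

Large deviation principles do not detect this. The confinement costs $\exp(-O(k^2/n))$, while the speed is $k$. For $d\ge4$, the law of the rescaled path depends on ratios of probabilities up to a factor $1+o(1)$. This separates our problem from the results on self-attracting paths in \cite{BS,MV,P}, where the rate function selects the occupation measure. As far as we know, no scaling limit of the conditioned path was known in the regime \eqref{range}.

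We therefore use the logarithmic asymptotics only as a first step, and then resample pieces of the path given the rest. The condition $\alpha<d/2$ enters in one main way: it makes the self-attraction created by the scenery negligible for loops longer than $n^{\beta b}$. For $d\ge4$, we open an excursion and move it to the end of the path. For $d=3$, we attach a {\it charge} to the excursions which reach distance $r$. The charge is a martingale in $r$ for the free walk, and we show that the conditioning nearly conserves it from $r\asymp1$ up to almost $L$.

Several ingredients are borrowed. The count of level sets is that of \cite{AC1}, and the dyadic splitting of time goes back to Le Gall and is used in \cite{AC2}. Surgery on excursions appears, for a different purpose, in \cite{A}. The compactness of $\cM$ follows the lattice form of Lions' method, as in \cite{HL}. The density of $\pi$ is the squared bound state of a point interaction, known from homopolymers in a deterministic potential \cite{CKMV}. We do not treat $\alpha=1$ or $\beta<1$, and we do not prove uniqueness of the ground state.

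Section~\ref{model} contains the assumptions and basic tools. Theorem~\ref{th1} is proved in Section~\ref{cond}. Section~\ref{energy} estimates the energy of resampled pieces. Theorems~\ref{th2} and \ref{th3} are proved in Sections~\ref{high} and \ref{three}. Three technical lemmas are proved in the Appendix.

\section{Model}\label{model}

\noindent{\bf Assumptions on the scenery}. The variable $\eta(0)$ is centered and has moments of all orders. On some half-line $[t_0,\infty)$, its law has a density equivalent to $e^{-U(t)}$ as $t\to\infty$, where $U$ is $C^2$ and
\[
U''(t)\sim\alpha(\alpha-1)c_\alpha t^{\alpha-2}.
\]
No symmetry is needed. Examples are densities proportional to $e^{-|t|^\alpha}$, centered Weibull laws, and Gaussian laws when $d\ge5$. For $t\ge0$, let $H(t)=\log E_\eta e^{t\eta(0)}$. Let $\eta_t$ have the law of $\eta(0)$ tilted by $e^{t\eta(0)-H(t)}$. The next lemma is classical (see \cite{BKR}), and we recall its proof in the Appendix.

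\begin{lemma}\label{tilt}
Let $h=(\alpha c_\alpha)^{1-p}/p$. As $t\to\infty$, the functions $H,H',H''$ are equivalent to $ht^p$ and to its first two derivatives. Each moment of $(\eta_t-H'(t))/\sqrt{H''(t)}$ is bounded over $t\ge0$. Outside an event of probability at most $e^{-ct^p}$, this variable has a density, which converges uniformly to the standard Gaussian density as $t\to\infty$.
\end{lemma}

Let $\psi(s)=s$ for $s\le1$, and $\psi(s)=s^{p-1}$ for $s\ge1$. Then $H'\le C\psi$, and for bounded $u\ge0$ and all $s,t\ge0$,
\begin{equation}\label{Hineq}
0\le H(us+ut)-H(us)-H(ut)\le Ct\psi(s)+Ct^p\ind\{t>1\}.
\end{equation}
To see this, consider separately the cases $s,t\le1$, then $s\ge\max(t,1)$, and then $t>\max(s,1)$.

\medskip\noindent{\bf Some notations}. We set $k=n^{\beta a}$, $\vt=n^{-\beta b}$ and $\gamma=\beta(b-2a/d)>0$. Then
\begin{equation}\label{scales}
\vt^{-\alpha}=(\vt k)^p=k,\qquad n\vt\le \vt n^\beta=k,\qquad \vt k^{2/d}=n^{-\gamma},\qquad n^{1/2+c}\le k\le n^{1-c}.
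\end{equation}
We also set $\e=\min(\gamma,1-\beta a)/10$ and $\tau=\lceil n^{-\e}/\vt\rceil$. For a local time $l$, we write $|l|$ for its total mass, and $l^\uparrow=l\ind\{l>1/\vt\}$. The cube of radius $r$ around $z$ is $B_r(z)$, and $B_r=B_r(0)$. The constants $c,C$ may change from line to line, and $n$ is always large.

We use the local limit theorem and the estimate $G(u,v)\asymp(1+|u-v|)^{2-d}$ for the Green function \cite{LL}. The latter gives
\begin{equation}\label{3G}
G(u,z)G(z,v)\le C\,G(u,v)\big(G(u,z)+G(z,v)\big).
\end{equation}

\medskip\noindent{\bf Ground states}. The following is proved in the Appendix.

\begin{lemma}\label{gs}
We have $0<\kappa<\infty$, and $V$ is subcritical whenever $\|V\|_\alpha\le\kappa$. The set $\cM$ is nonempty and compact in $\ell^\alpha$, and $V^{\alpha-1}\asymp G(0,\cdot)^2$ uniformly on $\cM$. For each $\delta>0$ there is $\lambda\in(1,2]$ such that $\lambda V$ is subcritical whenever $\|V\|_\alpha=\kappa$, $V(0)=\max V$, and $V$ is at distance at least $\delta$ from $\cM$.
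\end{lemma}

\noindent{\bf A localization estimate}. We say that a process $(\omega_j)$, with natural filtration $(\cF_j)$, {\it spreads} if
\[
P(\omega_{i+j}=z\,|\,\cF_i)\le C(1+j)^{-d/2}\quad\text{for all }i,j,z .
\]
For $V\ge0$, set $[V]=\sum_{j\ge0}\sup_\phi\br{V,\phi}$, where the $j$-th supremum is over $0\le\phi\le(1+j)^{-d/2}$ with $\|\phi\|_1\le1$. The $j$-th term is at most $\|V\|_\alpha(1+j)^{-d/(2\alpha)}$. It is also at most $\min(\|V\|_\infty,\|V\|_1(1+j)^{-d/2})$. Hence
\begin{equation}\label{norm}
[V]\le C\|V\|_\alpha,\qquad [V]\le C\|V\|_\infty^{1-2/d}\|V\|_1^{2/d}.
\end{equation}
In particular, by \eqref{scales},
\begin{equation}\label{low}
[\vt\min(\vt l,1)]\le Cn^{-\gamma}\qquad\text{if }|l|\le2n .
\end{equation}
The next statement is Khas'minskii's lemma \cite{Kh}.

\begin{lemma}\label{khas}
If $\omega$ spreads, there is $c_0>0$ such that, for any $\cF_i$-measurable $V\ge 0$ with $[V]\le c_0$ and any set of times $J\subset[i,\infty)$,
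\[
E\Big[\exp\sum_{j\in J}V(\omega_j)\,\Big|\,\cF_i\Big]\le1+4E\Big[\sum_{j\in J}V(\omega_j)\,\Big|\,\cF_i\Big]\le2 .
\]
\end{lemma}
\begin{proof}
Expand $\prod_{j\in J}(1+W(\omega_j))$, with $W=e^V-1\le2V$, and sum over the times starting from the last one. Each sum but the first gives a factor at most $C[V]\le1/2$.
\end{proof}

With $V=c|\Lambda|^{-2/d}\ind_\Lambda$, this gives the localization bound of \cite[Lemma 1.2]{AC1}, in the form
\begin{equation}\label{loc}
\P_0(l_\infty(\Lambda)\ge t)\le2\exp(-ct|\Lambda|^{-2/d}).
\end{equation}

\section{Condensation}\label{cond}

Fix a large constant $A$, and define
\[
\Lambda_\theta(l)=\sum_zH(\theta l(z)),\qquad I(l)=\max_{0\le\theta\le A\vt}\big(\theta yn^\beta-\Lambda_\theta(l)\big).
\]
We set $Z_m=\E_0e^{-I(l_m)}$ and $d\Qt=Z_n^{-1}e^{-I(l_n)}d\P_0$. The function $I$ is nonincreasing, and $0\le I\le Ck$. Since $\vt\psi(\vt k)=1$, we have the following property.
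\begin{equation}\label{lip}
\text{One more visit to a site with $l(z)=O(k)$ changes $I(l)$ by $O(1)$.}
\end{equation}

We call $l$ {\it sparse} if $|l|\le2n$ and $|\{l\ge\tau\}|\le kn^{-\e}$. Use \eqref{loc} and a union bound over the subsets of $B_n$ with $\lceil kn^{-\e}\rceil$ sites. This gives
\begin{equation}\label{sparse}
\P_0(l_n\text{ is not sparse})\le\exp(-ckn^{\gamma-2\e}).
\end{equation}
If $l$ is sparse, the sites where $l<\tau$ contribute $o(k)$ both to $\Lambda_\theta(l)$ and to $\vt^p\|l\|_p^p$. At the $o(k)$ other sites we use $|H(s)-hs^p|\le\delta s^p+C_\delta$. Thus, with $t=\|l\|_p/k$, and uniformly in $u\le A$,
\begin{equation}\label{Lam}
k^{-1}\Lambda_{u\vt}(l)=(1+o(1))hu^pt^p+o(1).
\end{equation}
The same holds for $\theta\partial_\theta\Lambda_\theta$ and $\theta^2\partial^2_\theta\Lambda_\theta$, with the extra factors $p$ and $p(p-1)$. It follows that
\[
I(l)=k(J(t)+o(1)),\qquad J(t)=\max_{0\le u\le A}(uy-hu^pt^p).
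\]
Without the constraint $u\le A$, the maximum is $c_\alpha(y/t)^\alpha$, reached at $u(t)=\alpha c_\alpha y^{\alpha-1}t^{-\alpha}$. We choose $A\ge2u(t_*/2)$ so large that $t_*$ is the unique minimizer of $\kappa t+J(t)$.

\begin{proposition}\label{red}
There is $\delta_n\to0$ such that the event
\[
\cG=\Big\{l_n\text{ is sparse, and }\inf_{V\in\cM}\big\|k^{-1}l_n(z_n+\cdot)-t_*(V/\kappa)^{\alpha-1}\big\|_p\le\delta_n\Big\}
\]
satisfies $\Qt(\cG^c)\le e^{-\sqrt k}$. The total variation distance between $\Qt$ and the law of the walk under $Q_n$ tends to $0$.
\end{proposition}

\subsection{Lower bound}
Take $V$ not subcritical, with $\|V\|_\alpha\le\kappa+\delta$. On a large cube, the matrix $e^V\Pm$ has Perron eigenvalue larger than $1$. So for some $\lambda\in(0,1)$, the matrix $e^{\lambda V}\Pm$ restricted to that cube has Perron eigenvalue $1$. Its Doob transform is an irreducible finite Markov chain. With probability tending to one, the sum of $V$ along this chain reaches $t_*k\|V\|_\alpha$ within $O(k)=o(n)$ steps. Up to that time, the density of $\P_0$ with respect to the chain is at least $c\exp(-t_*k\|V\|_\alpha)$. By H\"older's inequality,
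\[
\P_0(\|l_n\|_p\ge t_*k)\ge c\,e^{-(\kappa+\delta)t_*k}.
\]
With \eqref{sparse}, we obtain
\begin{equation}\label{LB}
Z_n\ge\exp\big(-k(\kappa t_*+J(t_*)+o(1))\big).
\end{equation}

\subsection{Upper bound}
If $V\le2\kappa$ is subcritical, the operator $e^{V/2}\Pm e^{V/2}$ has norm at most $1$ on $\ell^2$. Hence $\E_0e^{\br{V,l_n}}\le Cn^{d/2}$. When $l_n$ is sparse, $l_n\ind\{l_n\ge\tau\}$ is within $o(k)$ of $l_n$ in $\ell^p$, and it takes at most $e^{o(k)}$ values. For such a value $f\ne0$, set $V_f=\kappa(f/\|f\|_p)^{p-1}$. Then $\|V_f\|_\alpha=\kappa$ and $\br{V_f,f}=\kappa\|f\|_p$. If $\lambda\le2$ and $\lambda V_f$ is subcritical, then
\[
\P_0\big(l_n\ind\{l_n\ge\tau\}=f\big)\le Cn^{d/2}e^{-\lambda\kappa\|f\|_p}.
\]
We can always take $\lambda=1$. By Lemma~\ref{gs}, we can take $\lambda=\lambda(\delta)>1$ if $V_f(z_n+\cdot)$ is at distance at least $\delta$ from $\cM$. Sum over $f$ and compare with \eqref{LB}. Outside an event of $\Qt$-probability $e^{-c(\delta)k}$, we find that $|\,\|f\|_p/k-t_*|\le\delta$ and that $V_f(z_n+\cdot)$ is within $\delta$ of $\cM$. The map $V\mapsto V^{\alpha-1}$ is uniformly continuous from bounded sets of $\ell^\alpha$ to $\ell^p$. The first claim of Proposition~\ref{red} follows by letting $\delta\to0$ slowly.

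\subsection{Back to the conditioned law}
Let $\Phi(l)=P_\eta(\br{\eta,l}\ge yn^\beta)$, so that $\Phi\le e^{-I}$. Fix a path in $\cG$. The maximizer $\theta$ in $I(l_n)$ equals $(u(t_*)+o(1))\vt$. Tilt each $\eta(z)$ by $e^{\theta l_n(z)\eta(z)}$. Then $X_n$ has mean $yn^\beta$, and its variance $s^2$ satisfies $\theta^2s^2\sim C_*k$, with a constant $C_*$ which does not depend on the path.

By Lemma~\ref{tilt}, each term of $X_n$ with $\theta l_n(z)\ge\log n$ is close to a Gaussian in quadratic Wasserstein distance, relative to its standard deviation. The other terms satisfy Lyapunov's condition. The term at $z_n$ carries a positive fraction of $s^2$, and its standardized density converges uniformly. Therefore, outside an event of probability $e^{-ck}$, the variable $(X_n-yn^\beta)/s$ has a density which converges uniformly to the Gaussian one. Undoing the tilt, we get
\[
\Phi(l_n)=(1+o(1))\,\frac{e^{-I(l_n)}}{\sqrt{2\pi C_*k}}\qquad\text{uniformly on }\cG .
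\]
Together with $\Phi\le e^{-I}$ and $\Qt(\cG^c)\le e^{-\sqrt k}$, this completes the proof of Proposition~\ref{red}.

Given a path in $\cG$, the law of the scenery under $Q_n$ has density at most $C\sqrt k$ with respect to the tilted law. Under the tilted law, each $\vt\eta(z)$ has standard deviation at most $C(\vt+k^{-1/2})$. Its mean is
\[
\vt H'(\theta l_n(z))=yt_*^{-p}\,(l_n(z)/k)^{p-1}+o(1).
\]
The moment bounds of Lemma~\ref{tilt} allow a union bound over $|z-z_n|\le n$, and Theorem~\ref{th1} follows. \qed

\medskip
From now on we work with $\Qt$.

\section{Energy of a family of strands}\label{energy}

A {\it strand} is a finite nearest-neighbor path $\omega=(\omega_0,\dots,\omega_m)$. Let $\ell_j$ be the number of visits to $\omega_j$ at times in $(j-\tau,j]$. The short-range energy of $\omega$ is
\[
K_\theta(\omega)=\sum_{j=0}^m\big(H(\theta\ell_j)-H(\theta(\ell_j-1))\big),\qquad0\le\theta\le A\vt .
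\]
The $j$-th term is nonnegative and $O(\vt^2\ell_j)$. Its first two derivatives in $\theta$ are $O(\vt\ell_j)$ and $O(\ell_j)$.

Consider strands $\omega^1,\dots,\omega^N$, with total local time $l'$, which are added to a {\it background} $l^0$. We set
\begin{equation}\label{V0}
D=\|l'^{\uparrow}\|_p,\qquad V^0=\vt\psi(\vt l^0)\le\vt\min(\vt l^0,1)+(l^{0\uparrow}/k)^{p-1}.
\end{equation}
Let $Y$ be $\vt^2$ times the number of pairs of visits to a common site $z$ with $l'(z)\le1/\vt$. Here we count only pairs made by two different strands, or by one strand at times at least $\tau$ apart.

\begin{lemma}\label{en}
For $0\le\theta\le A\vt$,
\[
0\le\Lambda_\theta(l^0+l')-\Lambda_\theta(l^0)-\sum_iK_\theta(\omega^i)\le C\big(\br{V^0,l'}+Y+k^{1-p}D^p\big).
\]
\end{lemma}
\begin{proof}
By \eqref{Hineq} and $\vt^p=k^{1-p}$, it is enough to treat $l^0=0$. Order the visits to a site $z$, strand after strand. The $i$-th visit contributes $H(\theta i)-H(\theta(i-1))$ to $\Lambda_\theta(l')$. It contributes the same expression to $\sum K_\theta$, with $i$ replaced by some $\ell\le i$. The difference is nonnegative by convexity. If $l'(z)\le1/\vt$, it is at most $C\vt^2(i-\ell)$, and these terms add up to $CY$. The other sites contribute at most $C(\vt D)^p$.
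\end{proof}

\begin{lemma}\label{Y}
Suppose that the strands are independent, that they spread, and that they have fixed lengths with $|l'|\le2n$. Then $E\exp(n^{\gamma/2}Y)\le C^N$.
\end{lemma}
\begin{proof}
We split the pairs into $O(\log n)$ classes. By H\"older's inequality, it is enough to bound the exponential moment of each class at rate $\lambda=Cn^{\gamma/2}\log n$.

One class consists of the pairs from different strands. Reveal the strands one at a time. Each sees the potential $\lambda\vt\min(\vt l,1)$, where $l$ is the local time of the earlier ones. By \eqref{low} and Lemma~\ref{khas}, the moment is at most $2^N$.

Now take the pairs from one strand whose time gap lies in $[s,2s)$, where $s=2^i\tau$. Cut time into intervals $J=[t,t+s')$ with $s'=\lfloor s/2\rfloor$. The pairs whose later time is in $J$ contribute at most $\sum_{j\in J}V_J(\omega_j)$. Here $V_J=\vt\min(\vt l,1)$, and $l$ is the local time of the period $(t-2s,t-s']$. By Lemma~\ref{khas},
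\[
E\Big[\exp\Big(\lambda\sum_{j\in J}V_J(\omega_j)\Big)\,\Big|\,\cF_{t-s'}\Big]\le1+C\lambda\vt^2s^{2-d/2}.
\]
Form two classes by taking every other interval. Each has $O(n/s)$ intervals in all, so its moment is at most $\exp(C\lambda\vt^2n\tau^{1-d/2})$. This is bounded, since
\[
\vt^2n\tau^{1-d/2}\le Ck\vt^{d/2}n^{\e(d/2-1)}\le Cn^{-\gamma}.\qedhere
\]
\end{proof}

\begin{lemma}\label{D}
Let $l'$ be a random local time with $|l'|\le2n$, supported in a fixed set of at most $n^C$ sites. Suppose that $Ee^{\br{V,l'}}\le\Gamma$ for all $V$ with $[V]\le c_0$. Then, for some $c_1>0$,
\[
E[e^{c_1D};D>0]\le\Gamma\exp(-cn^\gamma).
\]
\end{lemma}
\begin{proof}
Let $f$ be a possible value of $l'^\uparrow$, with support $\Lambda$ of size $m\le2n\vt\le 2k$. By \eqref{norm}, the potential
\[
V_f=c_1(f/\|f\|_p)^{p-1}+c_1m^{-2/d}\ind_\Lambda
\]
satisfies $[V_f]\le c_0$ when $c_1$ is small. On $\{l'^\uparrow=f\}$,
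\[
\br{V_f,l'}\ge c_1D+c_1m^{1-2/d}/\vt\ge c_1D+cmn^\gamma .
\]
There are at most $n^{Cm}$ such $f$ for each $m\ge1$, and we sum over them.
\end{proof}

\section{Dimension four and more}\label{high}

\subsection{Resampling one or two strands}
Let $\mu^m_\theta$ be the law of the simple random walk of $m\le n$ steps, tilted by $e^{K_\theta}$. When $\alpha$ is large, this law need not be close to $\P_0$ in total variation. The next lemma is proved in the Appendix.

\begin{lemma}\label{mu}
The following hold under $\mu_\theta^m$, uniformly in $m\le n$ and $\theta\le A\vt$.
\begin{enumerate}
\item[(i)] The path spreads. Its first $\tau$ steps have density $1+o(1)$ with respect to $\P_0$.
\item[(ii)] Each moment of $\max_j|\omega_j|/\sqrt m$ is bounded. There is a coupling with the simple random walk such that $\max_j|\omega_j-S_j|/\sqrt n\to0$ in probability.
\item[(iii)] The variance of $\partial_\theta K_\theta$ is at most $C\vt^2\tau^3n$.
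\end{enumerate}
\end{lemma}

Given a cube $B$ and $\delta>0$, we call a background $l^0$ {\it admissible} if it is sparse, $t_*/2\le\|l^0\|_p/k\le2t_*$, and $\|l^0\ind_{B^c}\|_p\le\delta k$. We add to it one or two strands, with prescribed starting points and with prescribed lengths which sum to $m\le n$. Let $\P$ be their law as independent simple random walks. Let $\cA$ be the event that they avoid $B$ after time $0$ and that $D\le\delta k$.

\begin{lemma}\label{res}
Let $2\le q<\infty$, and let $\delta$ be small, depending on $q$. For admissible $l^0$, there are $\theta$ and $Z$, depending only on $l^0$ and $m$, with the following property. Let $\mu$ be the product of the laws $\mu_\theta^{m_i}$ of the strands, and define $\rho$ by
\[
e^{-I(l^0+l')}\,d\P=Z\rho\,d\mu .
\]
Then, uniformly in the data,
\begin{enumerate}
\item[(a)] $\rho\ge1-o(1)$ with $\mu$-probability tending to $1$;
\item[(b)] $E_\mu[\rho^q;\cA]\le C$;
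\item[(c)] if $E_\mu\br{V^0+\ind_B,l'}\to0$, then $\rho\ind_\cA\to1$ in $L^1(\mu)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\theta$ minimize
\[
F(\theta)=-\theta yn^\beta+\Lambda_\theta(l^0)+\log E_{\P_0}e^{K_\theta(S_0,\dots,S_m)}
\]
over $[0,A\vt]$, and set $Z=e^{F(\theta)}$. Since $0\le K\le C\vt^2\tau n=o(k)$, \eqref{Lam} shows that $\theta$ is interior and of order $\vt$.

Let $\omega$ be the strand of $m$ steps obtained by concatenating the increments. Its energy $K$ differs from the sum of the energies of the pieces by $O(\vt^2\tau^2)=o(1)$. So the law of its increments under $\mu$ has density $1+o(1)$ with respect to $\mu^m_\theta$. Set $g(\theta')=-\theta'yn^\beta+\Lambda_{\theta'}(l^0)+K_{\theta'}(\omega)$. Then
\[
\log\rho=-I(l^0+l')-g(\theta)+o(1).
\]

The lower bound of Lemma~\ref{en} gives $\log\rho\ge\min g-g(\theta)-o(1)$. The minimum of $g$ is reached in $[\theta/2,A\vt]$, because $g=F+o(k)$. On this interval $g''\ge ck/\vt^2$, by \eqref{Lam} for $\partial_\theta^2\Lambda_\theta$ and the bound $|K''|\le C\tau n$. Hence
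\[
g(\theta)-\min g\le C\vt^2g'(\theta)^2/k .
\]
Since $F'(\theta)=0$, the variable $g'(\theta)$ is centered under $\mu_\theta^m$. By Lemma~\ref{mu}(iii), the right side has mean at most $C\vt^4\tau^3n/k\le C(\vt\tau)^3\to0$. This proves (a).

Now use $\theta$ as a trial value in $I$, together with the upper bound of Lemma~\ref{en}. On $\cA$,
\[
\log\rho\le o(1)+C\br{V^0,l'}+CY+C\delta^{p-1}D .
\]
The starting points contribute $O(1)$ to $\br{V^0,l'}$. The other points lie outside $B$, and $[V^0\ind_{B^c}]\le C(\delta^{p-1}+n^{-\gamma})$ by \eqref{norm}, \eqref{low} and \eqref{V0}. So (b) follows from H\"older's inequality and Lemmas~\ref{khas}, \ref{Y} and \ref{D}.

Under the hypothesis of (c), the same lemmas give $\mu(\cA)\to1$, and the bound on $\log\rho$ tends to $0$ in probability. With (a) and (b), this proves (c).
\end{proof}

\subsection{Contribution of the excursions}
Fix a large $q>5$, and then a small $\delta$ as in Lemma~\ref{res}. We also ask that $\delta\le t_*/4$ and that $l_n(z_n)\ge4\delta k$ on $\cG$. By compactness of $\cM$, we can fix $R$ such that $\|l_n\ind_{B^c}\|_p\le\delta k/2$ on $\cG$, where $B=B_R(z_n)$. Constants may now depend on $q$ and $R$. On $\cG$, every site of $B$ has local time of order $k$.

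An {\it excursion} is a piece of the path between two consecutive visits to $B$. Let $\mathcal N_m$ be the number of excursions with $m$ steps. We claim that
\begin{equation}\label{exc}
E_{\Qt}[\mathcal N_m;\cG]\le Ck\,m^{-\frac d2(1-\frac1q)} .
\end{equation}
For bounded $m$, this follows from $l_n(B)\le Ck$. Otherwise, take a path in $\cG$ with a marked excursion of $m$ steps, from $u$ to $v$. Replace the excursion by a fixed shortest path from $u$ to $v$ inside $B$. The new path $\omega^-$ has $n-m+O(1)$ steps, and its local time $l^0$ is admissible. If $l'$ is the local time of the excursion, then $I(l_n)=I(l^0+l')+O(1)$ by \eqref{lip}.

We recover the original path from $\omega^-$, the site $z_n$, the time of insertion, and the excursion. Given $\omega^-$, there are $O(1)$ choices for $z_n$, because $l^0(z_n)\ge ck$ and $\|l^0\|_p\le Ck$. There are then $O(k)$ choices for the time. The excursion satisfies $\cA$ and ends in $B$. By Lemma~\ref{res}(b), H\"older's inequality and the spreading property,
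\[
Z_nE_{\Qt}[\mathcal N_m;\cG]\le Ck\,m^{-\frac d2(1-\frac1q)}\sum_{\omega^-}\P_0(\omega^-)\,Z(l^0,m).
\]

Instead of inserting a strand, now continue $\omega^-$ by $m+1$ free steps. By Lemma~\ref{res}(a), the last sum is at most $2\sum_{|i|\le C}Z_{n+i}$. For $i\le0$ we have $Z_{n+i}\le Z_n$. For bounded $i>0$, we use \eqref{lip} on $\{\max l_n\le C'k\}$. The complement of this event has probability at most $Cn^de^{-cC'k}\le Z_n$ for large $C'$, by \eqref{loc} and \eqref{LB}. So $Z_{n+i}\le CZ_n$, and \eqref{exc} is proved.

Multiply \eqref{exc} by $m$ and sum over $m\le n$. On $\cG$, the mean time between the first and last visits to $B$ is at most $Ck$ if $d\ge5$, and at most $Ckn^{2/q}$ if $d=4$. Since $q$ is arbitrary and $\sigma_n'-\sigma_n\ge ck$ on $\cG$, the last two statements of Theorem~\ref{th2} follow.

Apply the same argument to the excursions of $m$ steps whose diameter exceeds $n^{1/q}\sqrt m$, using Lemma~\ref{mu}(ii). Their expected number on $\cG$ is smaller than any power of $n$. Recall that $k\le n^{1-c}$. If $q$ is large, then with probability tending to one,
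\begin{equation}\label{small}
\begin{gathered}
\text{between its first and last visits to $B$, the path has}\\
\text{at most $n^{1-c}$ steps and diameter at most $n^{1/2-c}$.}
\end{gathered}
\end{equation}

\subsection{Contribution of the legs}
Here paths are taken up to translation. Consider a path which satisfies the two bounds in \eqref{small}, up to a factor $2$. Let $z$ be its most visited site, let $B=B_R(z)$, and let $l^0$ be its local time without its two endpoints. We call this path a {\it knot} if $l^0$ is admissible and $l^0(z)\ge3\delta k$.

We complete a knot into a path of $n$ steps by attaching two strands, the {\it legs}, at its endpoints. The first leg is read backwards in time. Their lengths satisfy $m_1+m_2=m$, where $m\sim n$ is fixed by the knot. Let $\bar\mu$ be the law under which $m_1$ is uniform on $\{0,\dots,m\}$ and the legs have the law $\mu$ of Lemma~\ref{res}. Recall that $\theta$ and $Z$ do not depend on $m_1$.

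\medskip\noindent First Step: the legs leave $z_n$. With probability tending to one, the piece of path in \eqref{small} is a knot with both endpoints in $B$, and its legs satisfy $\cA$. Let $\Sigma$ be the sum of $\P_0(\text{knot})\,(m+1)Z(l^0,m)$ over such knots. We check that $Z_n\ge c\Sigma$.

Ask that each leg goes straight for a large fixed number of steps and then avoids $B$, and that $D=0$. By Lemmas~\ref{mu}(i) and \ref{D}, this has $\bar\mu$-probability at least $c$. Each path of $n$ steps is obtained at most $C$ times in this way. Indeed, there are $O(1)$ choices for $z$, and the ends of the knot are within $O(1)$ steps of the first and last visits to $B$. So Lemma~\ref{res}(a) gives $Z_n\ge c\Sigma$.

By Lemma~\ref{res}(b), any event $E$ concerning the legs therefore satisfies $\Qt(E)\le C\sup\bar\mu(E)^{1/2}+o(1)$, the supremum being over knots. Let $w=\lceil\log n\rceil$. With probability tending to one, both legs have more than $w$ steps. By the spreading property, both are also at distance at least $w^{1/3}$ from $z_n$ after $w$ steps.

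\medskip\noindent Second Step: the remainder is free. Add $w$ steps of each leg to the knot. With probability tending to one, we obtain a knot with these properties:
\begin{itemize}
\item its first and last visits to $B$ occur exactly $w$ steps from its ends;
\item its endpoints are at distance at least $w^{1/3}$ from $z$;
\item the $\ell^p$-norm of $l^0$ at distance more than $w^{1/3}/2$ from $z$ is at most $\delta_n'k$, for a fixed sequence $\delta_n'\to0$.
\end{itemize}
The last property comes from $\cG$ and the compactness of $\cM$. The remaining legs satisfy $\cA$.

A path has at most one such decomposition. Indeed, its local time outside $B$ is at most $2\delta k+1/\vt$, so that $z=z_n$. Hence, given that the decomposition exists and given the knot, the law of $m_1$ and the legs is proportional to $\rho\ind_\cA\,d\bar\mu$.

A leg needs at least $w^{1/3}/2$ steps to come within distance $w^{1/3}/2$ of $z$. By \eqref{low}, \eqref{V0} and the bound on the $j$-th term of $[V]$,
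\[
E_\mu\br{V^0+\ind_B,l'}\le Cn^{-\gamma}+C(\delta_n')^{p-1}+C\sum_{j\ge w^{1/3}/2}(1+j)^{-d/(2\alpha)}\longrightarrow0 .
\]
By Lemma~\ref{res}(c), the conditional law is within $o(1)$ of $\bar\mu$ in total variation. By Lemma~\ref{mu}(ii), we may replace the legs by independent simple random walks, with an error $o(\sqrt n)$. Joined end to end, these form a simple random walk of $m$ steps which is independent of $m_1$. The knot has duration $o(n)$ and diameter $o(\sqrt n)$, and $\sigma_n=m_1+o(n)$. Donsker's theorem concludes the proof of Theorem~\ref{th2}. \qed

\section{Dimension three}\label{three}

Here $p>3$, and $L=n/k\le n^{1/2-c}$. Radii are powers of two. We fix a large radius $R$ and set $B=B_R$. Until the end of Section~\ref{charge}, constants depend on $R$ only when this is indicated.

Let $\Qh$ give weight $6^{-n}e^{-I(l_n)}/Z_n$ to each path of $n$ steps which visits $B$, whatever its starting point. Its total mass is at most $C_Rn$, and it dominates the law of $S-z_n$ under $\Qt$. We may therefore center the path at $z_n$ and estimate conditional probabilities under $\Qh$.

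\subsection{Arcs}
Let $\Pm_B$ and $G_B$ refer to the walk killed on $B$. Let $e(u)$ be the probability that the walk from $u$ never hits $B$. For $u,v\in B_{r+1}\setminus B_r$, we have $1-e(u)\le CR/r$. The Markov property gives $G(u,v)-G_B(u,v)\le CR/r^2$. Cutting the path at half time and reversing the second half gives
\begin{equation}\label{kill}
0\le\Pm^m(u,v)-\Pm^m_B(u,v)\le C(R/r)(1+m)^{-3/2}.
\end{equation}
So we can fix $r_0=2^{j_0}R$, with $j_0$ an absolute constant, such that for $r\ge r_0$ we have $e(u)\ge1/2$ and $G_B(u,v)\ge G(u,v)/2$. We can also ensure that $\Pm^m_B(u,v)\ge cm^{-3/2}$ for all $m\ge r^2$ of the right parity.

Let $r\ge r_0$. If an excursion between two consecutive visits to $B$ leaves $B_r$, its {\it $r$-arc} is the piece between its first and last visits to $B_r^c$. The {\it charge} of an arc from $u$ to $v$ is
\[
w=\frac{e(u)e(v)}{G_B(u,v)}\in[c,Cr].
\]
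Let $N_r$ be the number of $r$-arcs, and $q_r$ their total charge. The {\it legs} are now the pieces, possibly empty, strictly before the first visit and strictly after the last visit to $B$.

Select $N$ of the $r$-arcs by their ranks. Erase them and the two legs, and remember the endpoints of the erased arcs. Let $\cF$ be the resulting $\sigma$-field, $l^0$ the local time of what remains, and $T=n+1-|l^0|$. The erased pieces are our strands.

For $0\le\lambda\le r^{-2}$, let $\nu_\lambda$ be the probability which resamples the strands independently, as follows. An arc is any path avoiding $B$ with the given endpoints. A leg is any path of at most $n$ steps from its point of attachment which then avoids $B$. In both cases, a path of $m$ steps has weight proportional to $(6e^\lambda)^{-m}$. For every $\lambda$,
\begin{equation}\label{fibre}
d\Qh(\,\cdot\,|\cF)\ \propto\ e^{-I(l^0+l')}\,\ind\{|l'|=T\}\,d\nu_\lambda .
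\end{equation}
The normalizing constant of a leg lies in $[1,n+1]$. For an arc,
\begin{equation}\label{dur}
\nu_0(m\text{ steps})\le Cr(1+m)^{-3/2},\qquad \nu_0(m\text{ steps})\ge cwm^{-3/2},
\end{equation}
the second bound holding for $m\ge r^2$ of the right parity. By the first bound, an arc has density at most $C$ under $\nu_\lambda$ with respect to $\nu_0$.

Let $V\ge0$ with $[V]\le c_0$, where we decrease $c_0$ if necessary, and let $W=e^V-1$. Let $l$ be the local time of an arc from $u$ to $v$. Expanding the product and using \eqref{3G},
\begin{equation}\label{bridge}
\nu_\lambda[e^{\br{V,l}}-1]\le\frac{C}{G_B(u,v)}\sum_{i\ge1}(GW)^iG(u,v)\le C\big(GV(u)+GV(v)\big).
\end{equation}
For a leg, Lemma~\ref{khas} gives $\nu_\lambda[e^{\br{V,l}}]\le2(n+1)$. Together with Lemma~\ref{D}, we obtain
\begin{equation}\label{mom}
\nu_\lambda[e^{\br{V,l'}}]\le n^CC^N,\qquad\nu_\lambda[e^{c_1D};|l'|=T]\le n^CC^N .
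\end{equation}

We call a local time $l$ {\it $r$-regular} if $\|l^\uparrow\ind_{B_s^c}\|_p\le ks^{-3/4}$ for all radii $s\in[R,r/2]$. Set
\[
\e_r=\min(R^{-3/2},R^{12}/r)+n^{-\gamma/4}.
\]

\begin{lemma}\label{key}
Let $R$ be large and $r_0\le r\le n$. Suppose that $l^0$ is $r$-regular and that $N\le R^6k/r$. Then, for any event $E\subset\{D\le kR^{-3/4}\}$,
\[
\Qh(E|\cF)\le n^Ce^{C\e_rN}\,\frac{\nu_\lambda(E,\,|l'|=T)^{1/2}}{\nu_\lambda(|l'|=T)^2}.
\]
\end{lemma}
\begin{proof}
Let $g(\theta)$ be the mean of a term of $K_\theta$ with index $j\ge\tau$, for the simple random walk. Set
\[
\Delta_1=\sup_\theta\Big|\sum_iK_\theta(\omega^i)-Tg(\theta)\Big|,\qquad
\Delta_2=\Delta_1+C\big(\br{V^0,l'}+Y+k^{1-p}D^p\big).
\]
The number $I_0=\max_\theta(\theta yn^\beta-\Lambda_\theta(l^0)-Tg(\theta))$ is $\cF$-measurable. By Lemma~\ref{en},
\[
-\Delta_1\le I_0-I(l^0+l')\le\Delta_2 .
\]
We apply the Cauchy--Schwarz inequality to the numerator in \eqref{fibre}. For the denominator, we use $\nu_\lambda(E')^2\le\nu_\lambda[e^{-\Delta_1};E']\,\nu_\lambda[e^{\Delta_1};E']$ with $E'=\{|l'|=T\}$. By H\"older's inequality, it remains to bound by $n^Ce^{C\e_rN}$ a fixed exponential moment, on $E'$, of each of the four terms of $\Delta_2$. For the last term we may assume $D\le kR^{-3/4}$.

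\smallskip\noindent{\it The terms $\Delta_1$ and $Y$.} First let the strands be independent simple random walks of fixed lengths, with $T$ sites in all. The terms of $K_\theta$ whose indices are congruent modulo $\tau$ are independent. Each is dominated by $C\vt^2$ times a geometric variable. In each strand, at most $\tau$ of them have a mean different from $g(\theta)$. H\"older's inequality over the $\tau$ classes gives
\[
\log E\exp\Big(\pm n^{\gamma/2}\Big(\sum_iK_\theta(\omega^i)-Tg(\theta)\Big)\Big)\le Cn^{\gamma}\tau\vt^4n+Cn^{\gamma/2}\vt^2\tau(N+2).
\]
This is at most $C(N+2)$, because $\tau\vt^4n\le\vt^{2-\alpha}\le\vt^{1-2\alpha/3}=n^{-\gamma}$. The derivative in $\theta$ is $O(n)$, so a net of $n^2$ values of $\theta$ gives $E\exp(n^{\gamma/2}\Delta_1)\le n^CC^N$. Lemma~\ref{Y} gives the same bound for $Y$.

On $E'$, the measure $\nu_\lambda$ is at most $n^{C(N+2)}$ times a mixture of such laws. So the moments at rate $n^{\gamma/2}$ under $\nu_\lambda$ are at most $n^{C(N+2)}$. By Jensen's inequality, the moments at a fixed rate are at most $\exp(C(N+2)n^{-\gamma/2}\log n)$, which suffices.

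\smallskip\noindent{\it The term $\br{V^0,l'}$.} The strands avoid $B$. Let $V^1=(l^{0\uparrow}/k)^{p-1}\ind_{B^c}$. Regularity gives $\|V^1\ind_{B_s^c}\|_\alpha\le s^{-3/2}$ for $R\le s\le r/2$. So $[V^0\ind_{B^c}]$ is small when $R$ is large. By H\"older's inequality on dyadic shells, for $u\in B_{r+1}\setminus B_r$,
\[
G(V^0\ind_{B^c})(u)\le\frac Cr\sum_{R\le s\le r/4}s^{3/p-3/2}+Cr^{-3/2}+Cn^{-\gamma}\le\frac{CR^{-1/2}}{r}+Cn^{-\gamma}\le C\e_r .
\]
We conclude with \eqref{bridge}.

\smallskip\noindent{\it The term $k^{1-p}D^p$.} It is at most $D(D/k)^2\le R^{-3/2}D$. Let $D_0=C(N+\log n)$ with $C$ large. By \eqref{mom}, the event $\{D>D_0\}$ contributes at most $1$ to the moment when $R$ is large. On $\{D\le D_0\}$, the term is at most
\[
D_0\min\big(R^{-3/2},(D_0/k)^2\big)\le C\e_r(N+\log n).\qedhere
\]
\end{proof}

\begin{lemma}\label{time}
If $r\le n$ and $T\ge C(N+1)r^2$, then $\nu_0(|l'|=T)\ge n^{-C}\exp(-C(Nr)^2/T)$.
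\end{lemma}
\begin{proof}
If $N=0$, some leg is nonempty. It can take the whole time, since a walk started next to $B$ avoids $B$ forever with probability at least $c_R$.

Let $N\ge1$ and $\zeta=T/(C'Nr)$, with $C'$ large. Ask that the first $N-1$ arcs have at most $\zeta^2$ steps each. By \eqref{dur}, this has probability at least $\exp(-CNr/\zeta)$. Given this event, their mean total length is at most $CNr\zeta$, so their total length is at most $T/2$ with probability at least $1/2$. Give the legs a total length $0$ or $1$, according to the parity of their length in the original path. The last arc then has a prescribed number of steps, which is at least $r^2$ and has the right parity. By \eqref{dur}, this costs a power of $n$.
\end{proof}

\subsection{Conservation of the charge}\label{charge}
Let $r_*$ be the power of two in $(Ln^{-\e}/2,Ln^{-\e}]$.

\begin{proposition}\label{cons}
Let $R$ be large. With $\Qt$-probability tending to one, the centered path has the following properties at $r=r_*$. Its local time is $r$-regular, $c_Rk\le q_r\le C_Rk$, and $N_r\le R^6k/r$. It spends at most $C_Rkr$ units of time outside its $r$-arcs and legs.
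\end{proposition}
\begin{proof}
By Lemma~\ref{gs}, $\|V^{\alpha-1}\ind_{B_s^c}\|_p\le C/s$ for $V\in\cM$. So on $\cG$,
\begin{equation}\label{start}
\|l_n\ind_{B_s^c}\|_p\le ks^{-3/4}\qquad\text{for }R\le s\le R^{24}.
\end{equation}
In particular, the restriction on $D$ in Lemma~\ref{key} holds on $\cG$. On $\cG$ we also have $N_{r_0}\le l_n(B)\le CR^3k$ and $l_n(B_{r_0})\le C_Rk$. Finally, $l_n(z_0)\ge c_Rk$ at a fixed site $z_0\notin B_{r_0}$. In this proof we always erase all the $r$-arcs. We write $q_*=q_{r_0}\le CR^4k$.

\smallskip\noindent{\it Starting the induction.} At $r=r_0$, all visits to $z_0$ belong to the strands. By \eqref{mom},
\[
\nu_0(l'(z_0)\ge c_Rk)\le n^CC^Ne^{-c\,c_Rk}.
\]
By Lemmas~\ref{key} and \ref{time}, the event $\cG\cap\{N_{r_0}\le c_R'k\}$ has exponentially small probability if $c'_R$ is small. Since each charge is at least $c$, we may assume that $q_*\ge c_Rk$, with a new constant $c_R$.

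\smallskip\noindent{\it From $r$ to $2r$.} Let $M_r=C_1Rq_*/r$. We choose $C_1$ so that $N_{r_0}\le M_{r_0}$, which is possible because $N_{r_0}\le Cq_*$ and $r_0=2^{j_0}R$. Note that $M_r\le CR^5k/r$. For $r\le r_*$, consider the $\cF$-measurable hypothesis
\begin{equation}\label{hyp}
\begin{gathered}
c_Rk\le q_*\le CR^4k,\qquad|q_r-q_*|\le q_*/2,\qquad N_r\le M_r,\\
l^0\text{ is $r$-regular},\qquad|l^0|\le C_Rkr .
\end{gathered}
\end{equation}
It holds at $r_0$. Since $kr\le n^{1-\e}$, it implies that $T\ge n/2$ and $(Nr)^2/T\le C_Rn^{-\e}M_r$. Set $\e_r'=\e_r+n^{-\e/2}$, and note that $\e_r'M_r$ is at least a positive power of $n$. By Lemmas~\ref{key} and \ref{time}, for $E\subset\{D\le kR^{-3/4}\}$,
\begin{equation}\label{transfer}
\Qh(E|\cF)\le\exp(C\e_r'M_r)\,\nu_0(E,\,|l'|=T)^{1/2}.
\end{equation}

We now compute the mean of $q_{2r}$ under $\nu_0$. Let $\mathsf h(u,u')$ be the probability that the walk from $u$ first leaves $B_{2r}$ at $u'$, before hitting $B$. Decompose an arc from $u$ to $v$ at its first and last visits to $B_{2r}^c$. It contains a $2r$-arc from $u'$ to $v'$ with probability
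\[
\mathsf h(u,u')\,G_B(u',v')\,\mathsf h(v,v')/G_B(u,v).
\]
The function $e$ is harmonic outside $B$ and vanishes on $B$. So the mean charge of the $2r$-arc, counted as $0$ if there is none, is
\[
\sum_{u',v'}\frac{\mathsf h(u,u')e(u')\,\mathsf h(v,v')e(v')}{G_B(u,v)}=\frac{e(u)e(v)}{G_B(u,v)} .
\]
Thus $q_{2r}$ is a sum of independent variables in $[0,Cr]$, with mean $q_r$. With $\eta_r=C_2(R\e_r')^{1/2}$, Chernoff's bound gives
\[
\nu_0(|q_{2r}-q_r|>\eta_rq_*)\le2\exp(-c\eta_r^2q_*/r)=2\exp(-cC_2^2\e_r'M_r/C_1).
\]

An arc of charge $w$ leaves $B_{2r}$ with probability at most $Cw/r$, since $G(u',v)\le C/r$. So $N_{2r}$ is a sum of independent Bernoulli variables with mean at most $Cq_*/r$. For large $R$, this gives $\nu_0(N_{2r}>M_{2r})\le e^{-cM_r}$. Next use \eqref{mom}, with $V=cr^{-2}\ind_{B_{2r}}$. On $\{|l'|=T\}$, outside an event of $\nu_0$-probability $2e^{-M_r}$, we have $D\le CM_r$ and $l'(B_{2r})\le CM_rr^2$.

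Choose $C_2$ large, and then $R$ large. By \eqref{transfer}, on $\cG$ and under \eqref{hyp}, the bounds
\begin{equation}\label{four}
|q_{2r}-q_r|\le\eta_rq_*,\qquad N_{2r}\le M_{2r},\qquad D\le CM_r,\qquad l'(B_{2r})\le CM_rr^2
\end{equation}
fail with a probability smaller than any power of $n$.

These bounds propagate \eqref{hyp}. First, summing over the radii,
\[
\sum_r\eta_r\le CR^{-1/4}\log R+o(1)\le1/2 .
\]
Second, $l_n=l'$ outside $B_r$. So $\|l_n^\uparrow\ind_{B_r^c}\|_p=D\le CR^5k/r\le kr^{-3/4}$ when $r\ge R^{24}$, and \eqref{start} covers the smaller radii. Third, passing from $r$ to $2r$ adds at most $l'(B_{2r})\le CR^5kr$ to $|l^0|$. There are $O(\log n)$ steps, and the proposition follows.
\end{proof}

From now on $R$ is fixed, constants may depend on it, and $r=r_*$. We work on the intersection of $\cG$ with the event of Proposition~\ref{cons}. There, Lemma~\ref{key} applies to any selection of arcs. By the choice of $\e$,
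\begin{equation}\label{err}
\e_r=o(r/L).
\end{equation}
We define
\[
\xi_n=\frac{2\pi n}{9q_r}\asymp L,
\]
and we set $\xi_n=L$ if $q_r=0$.

\subsection{The occupation measure}
Erase all the $r$-arcs, so that $T=n-o(n)$. Let $\xi=(1-\delta''_n)\xi_n$, where $\delta''_n\to0$ slowly, and take $\lambda=1/(6\xi^2)$. Let $\varphi$ be a Lipschitz function on $\R^3$ with $|\varphi|\le1$. Let $F_i$ be the sum of $\varphi(\omega_j/\xi)$ along the $i$-th arc, which goes from $u$ to $v$ and has charge $w_i$.

By \eqref{dur}, the normalizing constant of this arc is $(1+O(r/\xi))G_B(u,v)$. By \eqref{kill}, ignoring the killing on $B$ changes the unnormalized mean of $F_i$ by at most
\[
\frac Cr\sum_me^{-\lambda m}(1+m)^{-1/2}=o(\xi).
\]
Let $G^\lambda=\sum_me^{-\lambda m}\Pm^m$. Since $e(u),e(v)\to1$, we get
\[
\nu_\lambda[F_i]=w_i\Big(\sum_zG^\lambda(u,z)\varphi(z/\xi)G^\lambda(z,v)+o(\xi)\Big).
\]
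Recall that $|u|,|v|=o(\xi)$. By the local limit theorem, $G^\lambda(u,z)\sim3e^{-|z|/\xi}/(2\pi|z|)$ for $|z|\asymp\xi$. The sites with $|z|\le\delta\xi$ contribute $O(\delta\xi)$ to the sum. For $\varphi=1$, the sum equals
\[
\sum_m(m+1)e^{-\lambda m}\Pm^m(u,v)\sim\frac{9\xi}{2\pi}=\int_{\R^3}\frac{9e^{-2|z|/\xi}}{4\pi^2|z|^2}\,dz,
\]
so no mass is lost at infinity. Summing over the arcs,
\begin{equation}\label{mean}
\sum_i\nu_\lambda[F_i]=n(1-\delta''_n)\Big(\int\varphi\,d\pi+o(1)\Big).
\end{equation}

By \eqref{dur}, $\log\nu_\lambda[\exp(s(F_i-\nu_\lambda[F_i]))]\le Cs^2r\xi^3$ for $|s|\le\lambda/2$. Since $Nr\xi\le Cn$, for small $\delta>0$ we have
\begin{equation}\label{conc}
\nu_\lambda\Big(\Big|\sum_i(F_i-\nu_\lambda[F_i])\Big|>\delta n\Big)\le2\exp(-c\delta^2n/L^2).
\end{equation}
Also, a leg has more than $\delta n$ steps with probability at most $(n+1)e^{-\lambda\delta n}$.

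Apply \eqref{mean} and \eqref{conc} with $\varphi=1$. If $\delta''_n$ decays slowly enough, then with probability at least $1/2$ the first $N-1$ arcs have a total number of sites in $[T-2\delta''_nn,\,T-\delta''_nn/2]$. The last arc can absorb the remainder, as in Lemma~\ref{time}. Hence
\[
\nu_\lambda(|l'|=T)\ge n^{-C}e^{-2\lambda\delta''_nn}=\exp(-o(n/L^2)).
\]
Here we used that $n/L^2$ is a positive power of $n$. By \eqref{err}, we also have $\e_rN=o(k/L)=o(n/L^2)$. So Lemma~\ref{key} transfers \eqref{conc} and the bound on the legs to $\Qh(\,\cdot\,|\cF)$, with smaller constants. This proves the convergence of the occupation measure in Theorem~\ref{th3}.

\subsection{The radius of the path}
\noindent First Step: no arc or leg has more than $T_1=C_3L^2\log n$ sites. Call an arc {\it wide} if its charge is at least $cr$. Since $q_r\ge ck$ and $N_r\le Ck/r$, there are at least $ck/r$ wide arcs when $c$ is small.

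Suppose that some arc or leg has $T'\ge T_1$ sites. Let $N'=\lceil\delta T'/(rL)\rceil$, where $\delta$ is a small constant. Split the wide arcs into groups of $N'$ consecutive ones. There are at least $ck/(rN')$ groups. So one of them has at most $CrLN'$ sites in all; call this event $E$. Erase this group, the long piece and the legs. There are polynomially many choices for their ranks and for $T'$.

We have $T\ge T'$, so Lemma~\ref{time} gives
\[
\nu_0(|l'|=T)\ge n^{-C}\exp(-C\delta^2T'/L^2).
\]
By \eqref{dur}, the number of sites $T_i$ of a wide arc satisfies $\nu_0[e^{-sT_i}]\le1-cr\sqrt s$ for $s\le r^{-2}$. Take $\sqrt s$ to be a small multiple of $1/L$. Markov's inequality gives
\[
\nu_0(E)\le\exp(-cN'r/L)\le\exp(-c\delta T'/L^2).
\]
By \eqref{err}, $\e_rN'=o(N'r/L)$. For small $\delta$, Lemma~\ref{key} therefore bounds the conditional probability by $n^C\exp(-c\delta T'/L^2)$. This beats the union bound when $C_3$ is large.

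\medskip\noindent Second Step: no arc or leg leaves the cube of radius $C_4L\log n$. By the first step, the arcs have $n-o(n)$ sites in all. So the longest arc has at least $cn/N_r\ge crL$ sites. Suppose that a piece with at most $T_1$ sites leaves the cube, and call this event $E$. Erase this piece, the longest arc and the legs. Then $N\le2$ and $T\gg r^2$, so Lemmas~\ref{key} and \ref{time} give
\[
\Qh(E|\cF)\le n^C\,\P_0\Big(\max_{j\le T_1}|S_j|\ge\tfrac12C_4L\log n\Big)^{1/2}\le n^{C-cC_4^2/C_3}.
\]
We choose $C_4$ large and sum over the ranks. The rest of the path lies in $B_r$. Thus $\max_{j\le n}|S_j-z_n|\le CL\log n$ with probability tending to one. Since $S_0=0$, Theorem~\ref{th3} is proved. \qed

\section{Appendix}

\subsection{On the tilted scenery}
We prove Lemma~\ref{tilt}. Increase $t_0$ so that on $[t_0,\infty)$ the function $U$ is convex and the density is comparable to $e^{-U}$. For large $t$, define $m_t$ by $U'(m_t)=t$, and set $s_t=U''(m_t)^{-1/2}$. Then $m_t\sim pht^{p-1}$, $s_t^2\sim p(p-1)ht^{p-2}$, and $s_t/m_t\to0$. The concave function
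\[
v\mapsto ts_tv-U(m_t+s_tv)+U(m_t)
\]
converges locally uniformly to $-v^2/2$. Hence it is at most $C-|v|$ on its domain. Also, $tm_t-U(m_t)\sim ht^p$. The half-line $(-\infty,t_0)$ contributes only $O(e^{tt_0})$ to each $E_\eta[|\eta(0)|^je^{t\eta(0)}]$. By dominated convergence, $(\eta_t-m_t)/s_t$ converges to the Gaussian law with all its moments, and its density on $\{\eta_t\ge t_0\}$ converges uniformly. All the claims follow, using continuity for bounded $t$. \qed

\subsection{On ground states}
We prove Lemma~\ref{gs}, and write $W=1-e^{-V}$. Let $\mathcal D$ be the completion of the finitely supported functions for $\cE$. The discrete Sobolev inequality states that $\|f\|^2_{2d/(d-2)}\le C\cE(f)$ (see \cite{HL}). Hence
\begin{equation}\label{sob}
\sum Wf^2\le C\|V\|_{d/2}\,\cE(f),\qquad \|f\|_{2p}^2\le C\cE(f).
\end{equation}
So $\kappa>0$. A large potential on two neighboring sites is not subcritical, so $\kappa<\infty$. By continuity, $V$ is subcritical when $\|V\|_\alpha\le\kappa$. If $\|V\|_\alpha\le\kappa-c$, comparison with a multiple of $V$ of norm $\kappa$ gives
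\begin{equation}\label{strict}
\sum Wf^2\le(1-c')\cE(f).
\end{equation}

\noindent First Step: compactness. Let $V_j$ be potentials which are not subcritical, with $V_j(0)=\max V_j$ and $\|V_j\|_\alpha\to\kappa$. Choose $f_j\ge0$ with $\cE(f_j)=1<\sum W_jf_j^2$. By \eqref{sob} and $\alpha<d/2$, we have $V_j(0)\ge c$. Along a subsequence, $V_j\to V$ pointwise, and $f_j\to f$ weakly in $\mathcal D$ and hence pointwise. Let $g_j=f_j-f$.

Since $f\in\ell^{2p}$, we have $\sum W_jf^2\to\sum Wf^2$ and $\sum W_jfg_j\to0$. Also $g_j(0)\to0$. The potential $V_j$ with the origin removed has norm at most $\kappa-c$, so \eqref{strict} applies to it. Therefore
\[
\cE(f)+\cE(g_j)=1+o(1)\le\sum Wf^2+(1-c')\cE(g_j)+o(1).
\]
By Fatou's lemma $\|V\|_\alpha\le\kappa$, so $\sum Wf^2\le\cE(f)$. It follows that $\cE(g_j)\to0$ and $\sum Wf^2=\cE(f)=1$. So $\lambda V$ is not subcritical for any $\lambda>1$. This forces $\|V\|_\alpha=\kappa$. Thus $V\in\cM$, and $V_j\to V$ in $\ell^\alpha$.

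Applied to a minimizing sequence, this shows that $\cM\ne\emptyset$. Applied to $(1+1/j)V_j$, it gives the compactness of $\cM$ and the last claim of the lemma. It also provides, for each $V\in\cM$, a function $f\ge0$ in $\mathcal D$ with $\sum Wf^2=\cE(f)=1$.

\medskip\noindent Second Step: decay. The function $f$ minimizes the nonnegative form $\cE(f)-\sum Wf^2$. So $\Pm f=e^{-V}f$, which gives $f>0$ and $f=G(Wf)$. In turn, $V$ maximizes $\sum(1-e^{-V})f^2$ under the constraint $\|V\|_\alpha\le\kappa$. Hence $V^{\alpha-1}$ is proportional to $e^{-V}f^2$, and $f$ is maximal at $0$.

Clearly $f\ge W(0)f(0)G(0,\cdot)$. By compactness, there is a cube $B$ such that $W'=W\ind_{B^c}$ has small norm $[W']$, uniformly on $\cM$. Since $f$ is bounded, iteration and \eqref{3G} give
\[
f=\sum_{i\ge0}(GW')^iG(W\ind_Bf)\le Cf(0)G(0,\cdot).
\]
As $V(0)$ is bounded above and below on $\cM$, we conclude that $V^{\alpha-1}\asymp G(0,\cdot)^2$. \qed

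\subsection{On the short-range law}
We prove Lemma~\ref{mu}. Group the increments into blocks of $\tau$ steps, the last one being possibly shorter. Then $K_\theta$ is a sum of functions of two consecutive blocks, with values in $[0,\chi]$, where $\chi=C\vt^2\tau^2\to0$. So under $\mu_\theta^m$ the blocks form a Markov chain. Its initial law and its kernels have densities in $[e^{-2\chi},e^{2\chi}]$ with respect to the simple random walk.

We can thus generate the blocks with independent coins. With probability $1-2\chi$, a block is {\it fresh}, that is, a simple random walk independent of the past. Otherwise it is drawn from a kernel with density at most $3$, which is invariant under $\omega\mapsto-\omega$. Start a new {\it run} at each fresh block. Given the coins, the runs are independent and symmetric. A run made of a single fresh block is a simple random walk.

(i) Given the past, the next $5\tau$ steps have bounded density, which gives the spreading bound for $j\le5\tau$. For $j>5\tau$, the period $(i,i+j]$ contains at least $cj/\tau$ runs made of a single fresh block, except with probability $Ce^{-cj/\tau}$. These runs give the bound $Cj^{-d/2}$. On the exceptional event, the last complete block gives the bound $C\tau^{-d/2}$, and $\tau^{-d/2}e^{-cj/\tau}\le Cj^{-d/2}$. The claim on the first $\tau$ steps is the bound on the initial law.

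(ii) The case $m\le\tau$ is clear. Otherwise, a run of $i$ blocks has a maximal displacement whose moments are those of a variable of order $i\sqrt\tau$. The lengths of the runs have geometric tails. The moment bound follows from the inequalities of Doob and Khintchine. For the coupling, replace each run other than a single fresh block by an independent simple random walk. The squared maximal displacements of the replaced runs, and of their replacements, have total mean $O(\chi n+\tau)=o(n)$. We conclude with Doob's inequality.

(iii) The derivative $\partial_\theta K_\theta$ is a sum of $O(n/\tau)$ functions of two consecutive blocks, each bounded by $C\vt\tau^2$. Their covariances decay geometrically, because the chain forgets its past at each fresh block. \qed

\begin{thebibliography}{99}

\bibitem{A} Asselah, A.
{\em Large deviation principle for self-intersection local times for random walk in $\Z^d$ with $d\ge5$.}
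ALEA {\bf 6} (2009), 281--322.

\bibitem{AC1} Asselah, A.; Castell, F.
{\em A note on random walk in random scenery.}
Ann. Inst. H. Poincar\'e Probab. Statist. {\bf 43} (2007), 163--173.

\bibitem{AC2} Asselah, A.; Castell, F.
{\em Random walk in random scenery and self-intersection local times in dimensions $d\ge5$.}
Probab. Theory Related Fields {\bf 138} (2007), 1--32.

\bibitem{BKR} Balkema, A. A.; Kl\"uppelberg, C.; Resnick, S. I.
{\em Densities with Gaussian tails.}
Proc. London Math. Soc. {\bf 66} (1993), 568--588.

\bibitem{BS} Bolthausen, E.; Schmock, U.
{\em On self-attracting $d$-dimensional random walks.}
Ann. Probab. {\bf 25} (1997), 531--572.

\bibitem{Bo} Borodin, A. N.
{\em Limit theorems for sums of independent random variables defined on a transient random walk.}
Zap. Nauchn. Sem. LOMI {\bf 85} (1979), 17--29.

\bibitem{CM} Chen, X.; M\"orters, P.
{\em Upper tails for intersection local times of random walks in supercritical dimensions.}
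J. London Math. Soc. {\bf 79} (2009), 186--210.

\bibitem{CKMV} Cranston, M.; Koralov, L.; Molchanov, S.; Vainberg, B.
{\em A solvable model for homopolymers and self-similarity near the critical point.}
Random Oper. Stoch. Equ. {\bf 18} (2010), 73--95.

\bibitem{FMW} Fleischmann, K.; M\"orters, P.; Wachtel, V.
{\em Moderate deviations for a random walk in random scenery.}
Stochastic Process. Appl. {\bf 118} (2008), 1768--1802.

\bibitem{GHK} Gantert, N.; van der Hofstad, R.; K\"onig, W.
{\em Deviations of a random walk in a random scenery with stretched exponential tails.}
Stochastic Process. Appl. {\bf 116} (2006), 480--492.

\bibitem{GKS} Gantert, N.; K\"onig, W.; Shi, Z.
{\em Annealed deviations of random walk in random scenery.}
Ann. Inst. H. Poincar\'e Probab. Statist. {\bf 43} (2007), 47--76.

\bibitem{HL} Hua, B.; Li, R.
{\em The existence of extremal functions for discrete Sobolev inequalities on lattice graphs.}
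arXiv:2106.15982.

\bibitem{KS} Kesten, H.; Spitzer, F.
{\em A limit theorem related to a new class of self-similar processes.}
Z. Wahrsch. Verw. Gebiete {\bf 50} (1979), 5--25.

\bibitem{Kh} Khas'minskii, R. Z.
{\em On positive solutions of the equation $\mathfrak Au+Vu=0$.}
Theory Probab. Appl. {\bf 4} (1959), 309--318.

\bibitem{LL} Lawler, G. F.; Limic, V.
{\em Random walk: a modern introduction.}
Cambridge University Press, 2010.

\bibitem{MV} Mukherjee, C.; Varadhan, S. R. S.
{\em Brownian occupation measures, compactness and large deviations.}
Ann. Probab. {\bf 44} (2016), 3934--3964.

\bibitem{P} Park, J.
{\em Asymptotics of Brownian occupation measures with unusually large intersections.}
Preprint 2026. arXiv:2604.08127.

\end{thebibliography}
\end{document}
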